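# A short proof of the Sullivan Conjecture for 4-dimensional complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Crowley and Nagy that the diffeomorphism type of a complete intersection of complex dimension 4 is determined by its total degree, Pontryagin classes and Euler characteristic.

Their proof, and Hu's recent proof in all dimensions, rely on the Segal Conjecture for the circle, on Sullivan's splitting of $G/O$ and on Adams filtration estimates. We need none of these. After Kreck's reduction to bordism, the argument rests on one elementary statement about the twisted stable cohomotopy of $\mathbb CP^4$. It settles the case of even total degree at once. It also allows the case of odd total degree to be checked on the lens space $S^9/(\mathbb Z/4)$, where the individual degrees are no longer visible.

## 1. Introduction

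### 1.1. Complete intersections and their Sullivan data

Fix a *multidegree* $\underline d=(d_1,\dots,d_k)$, that is, a list of positive integers. Choose homogeneous polynomials of these degrees on $\mathbb CP^{n+k}$ whose differentials are independent along their common zero set. This zero set is the *complete intersection* $X_n(\underline d)$. Thom showed that its oriented diffeomorphism type is independent of the polynomials chosen. The product $d=d_1\cdots d_k$ is its *total degree*. If $x$ is the hyperplane class, then $p_i(X_n(\underline d))=p_i(n,\underline d)\,x^{2i}$ for unique integers $p_i(n,\underline d)$, where $1\le i\le n/2$.

**Definition 1.1.** The *Sullivan data* $SD_n(\underline d)$ consist of $d$, the integers $p_i(n,\underline d)$ and the Euler characteristic $\chi(X_n(\underline d))$.

The Sullivan Conjecture asserts that for $n\geq 3$ these data determine $X_n(\underline d)$ up to diffeomorphism. Our purpose is to give a simple proof of the case $n=4$.

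**Theorem 1.2** (Crowley and Nagy [C-N, Theorem 1.3]). *If $SD_4(\underline d)=SD_4(\underline d')$, then there is an orientation preserving diffeomorphism from $X_4(\underline d)$ to $X_4(\underline d')$.*

### 1.2. Background

Kreck [Kr, Section 8] reduced the conjecture to a comparison of bordism classes. Using the Adams filtration, he and Traving made this comparison when $d$ is highly divisible by small primes. For $n=4$ their condition is $64\mid d$.

For $n=4$ and arbitrary $d$, Fang and Klaus [F-K] computed twisted string bordism groups and obtained Theorem 1.2 up to connected sum with a homotopy sphere.

Crowley and Nagy [C-N] removed the homotopy sphere by treating four cases. The spin case uses framed circle bundles. The other two cases with $d$ even use a Toda bracket and the computations of [F-K], and one of them also uses the Adams filtration. The case of odd $d$ uses degree-$d$ normal invariants, Sullivan's splitting of $G/O$ and the Segal Conjecture for $S^1$.

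In recent preprints, Shen [Sh] proves the conjecture for $n=5,6$ and in several further cases, and Hu [H] proves it for all $n\ge3$. Hu works one prime $p$ at a time. When the entries of $\underline d$ and $\underline d'$ have the same $p$-adic valuations, for instance when $p=2$ and $d$ is odd, he too uses Sullivan's splitting and, through [C-N, Theorem 5.28], the Segal Conjecture. Otherwise he uses Adams filtration estimates.

The proof below keeps Kreck's reduction (Theorem 2.6) and uses none of the other results just listed. Beyond textbook topology, it needs only the first eight stable stems and two standard facts about real $K$-theory.

### 1.3. The outline of the proof of Theorem 1.2

Let $P=\mathbb CP^4$, let $\gamma$ be the hyperplane bundle, and let $\gamma^a$ be its $a$-th tensor power. The map $\gamma\to\gamma^a$, $v\mapsto v^{\otimes a}$, defines a twisted stable cohomotopy class $q_a\in\pi^0(P;\gamma^a-\gamma)$ of degree $a$. Set
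$$
\alpha(\underline d)=\sum_{i=1}^k(\gamma^{d_i}-\gamma),\qquad q(\underline d)=q_{d_1}\cdots q_{d_k}\in\pi^0(P;\alpha(\underline d)).
$$
We write $u\sim u'$ when two classes correspond under an isomorphism of their twists as oriented real stable bundles.

The Pontryagin–Thom construction takes $q(\underline d)$ to $X_4(\underline d)$. By Kreck's theorem, Theorem 1.2 is therefore a consequence of the following statement (see Lemma 2.5 and Proposition 2.7).

**Theorem 1.3.** *If $\underline d$ and $\underline d'$ have the same total degree and $\alpha(\underline d)\cong\alpha(\underline d')$, then $q(\underline d)\sim q(\underline d')$.*

Once the twists are identified, the two classes differ by an element of the group $T(\alpha)\subset\pi^0(P;\alpha)$ of classes of degree zero. We never determine this group, because the following properties suffice.

**Proposition 1.4.** *Let $\alpha$ and $\beta$ be twists of rank zero over $P$.*

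(a) *We have $4T(\alpha)=0$. If $w_2(\alpha)\neq0$, then $2T(\alpha)=0$.*

(b) *If $u\in\pi^0(P;\alpha)$ has degree $r$, then $u\cdot T(\beta)\subseteq r\,T(\alpha+\beta)$.*

If $d$ is even, then $q(\underline d)$ and $q(\underline d')$ have a common factor $q_2$ or $q_2^2$. By Proposition 1.4, this factor annihilates the difference of the remaining factors (Theorem 4.1).

If $d$ is odd, we pull back to the lens space $L=S^9/(\mathbb Z/4)$. Since $q_4$ annihilates all classes of degree zero, the Gysin sequence shows that pulling back is injective. Since every odd number is $\pm1$ modulo 4, the pullback of $q(\underline d)$ depends only on $d$, up to equivalence. A short check on isomorphisms of twists over $L$ completes the proof (Theorem 5.4).

**Remark 1.5.** Several ingredients come from earlier work. Fibrewise power maps go back to Adams [A], and their relation to complete intersections is [C-N, Theorem 5.19], which we reprove in Lemma 2.4. Factorising the degrees underlies Traving's argument [Kr, Section 8]. Hu [H, Section 2] uses the same multiplicative description of $q(\underline d)$ as we do. He extracts a common factor when the valuations agree, and he notes that a class acts on the top cell through its degree. Conjugation of power maps appears in [Sh, Lemma 2.9]. Approximating the circle by its finite subgroups is familiar from work on the Segal Conjecture [Fe]. What we add is Proposition 1.4(b), together with the observation that in this dimension the single subgroup $\mathbb Z/4$ is enough.

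Section 2 fixes notation and reduces Theorem 1.2 to Theorem 1.3. Proposition 1.4 is proved in Section 3. Sections 4 and 5 prove Theorem 1.3 for even and odd total degree respectively.

## 2. Preliminaries

This section contains the formal properties of the classes $q(\underline d)$ and their relation to the classification problem.

### 2.1. Twisted stable cohomotopy

Let $Y$ be a finite connected CW-complex. A *twist* over $Y$ is a formal difference $\alpha=F-E$ of complex vector bundles. An *isomorphism* of twists is an orientation preserving stable isomorphism of the underlying **real** virtual bundles. Twists which agree in $KO(Y)$ are isomorphic, since the orientation can be corrected by reflecting a trivial line. By adding a complementary bundle, one identifies the homotopy classes of automorphisms of a twist with $[Y,SO]$.

For a subcomplex $Z\subseteq Y$, let $\pi^i(Y,Z;\alpha)$ be the $i$-th stable cohomotopy group of the quotient of Thom spectra $Y^{-\alpha}/Z^{-\alpha}$. See [C-J, Part II], where the twist has the opposite sign. The group $\pi^0(Y;F-E)$ consists of the stable fibre homotopy classes of fibrewise pointed maps $S^E\to S^F$ between the fibrewise one-point compactifications. In particular, a proper fibre-preserving map $E\to F$ defines an element of it.

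The fibrewise smash product gives associative, $\pi_*^s$-bilinear products
$$
\pi^0(Y;\alpha)\times\pi^i(Y,Z;\beta)\longrightarrow\pi^i(Y,Z;\alpha+\beta),
$$
which are natural in $(Y,Z)$. If $\alpha$ has rank zero, then restriction to a point defines the *degree* $\deg\colon\pi^0(Y;\alpha)\to\mathbb Z$, which is multiplicative. For $Y=P$ its kernel is denoted by $T(\alpha)$.

**Definition 2.1.** Classes $u\in\pi^0(Y;\alpha)$ and $u'\in\pi^0(Y;\alpha')$ are *equivalent*, written $u\sim u'$, if $u=\phi_*u'$ for some isomorphism $\phi\colon\alpha'\to\alpha$.

Equivalence preserves degrees and is compatible with products and pullbacks. Moreover $uv\sim vu$.

**Definition 2.2.** Let $\lambda$ be a complex line bundle over $Y$ and let $a\geq1$. The *power class* $q_a(\lambda)\in\pi^0(Y;\lambda^a-\lambda)$ is the class of $v\mapsto v^{\otimes a}$. The *Euler class* $e(\lambda)\in\pi^0(Y;\lambda)$ is the class of the zero section $S^0\to S^\lambda$. Over $P$ we abbreviate $q_a(\gamma)$ to $q_a$.

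**Lemma 2.3.** *For all $a,b\ge1$ we have*

(a) $q_{ab}(\lambda)\sim q_a(\lambda)\,q_b(\lambda^a)$;

(b) $e(\lambda^a)\sim q_a(\lambda)\,e(\lambda)$;

(c) $q_a(\bar\lambda)\sim q_a(\lambda)$.

*Proof.* Let $f\colon S^E\to S^F$ and $g\colon S^F\to S^G$ be fibrewise maps. The interchange $\tau$ of the summands of $F\oplus F=F\otimes\mathbb C^2$ is homotopic to the identity through bundle automorphisms, because $GL_2(\mathbb C)$ is connected. Hence $f\wedge g$ is fibre homotopic to $(1\wedge g)\circ\tau\circ(f\wedge1)$, which is the map $(v,w)\mapsto(w,g(f(v)))$. So the product of $f$ and $g$ is equivalent to their composite. This proves (a) and (b).

The power maps of $\lambda$ and $\bar\lambda$ are the same map of underlying real bundles. Conjugation reverses the orientations of both $\lambda$ and $\lambda^a$, so it preserves the orientation of their difference. This proves (c). $\square$

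### 2.2. Complete intersections as zero sets

We recall the Pontryagin–Thom construction for a twist $\alpha=F-E$ of rank zero over $P$. After stabilising, represent a class in $\pi^0(P;\alpha)$ by a map $S^E\to S^F$ transverse to the zero section. The inverse image of the zero section is a closed 8-manifold $M\subset E$, with a projection $f\colon M\to P$. The normal bundle of $M$ in $E$ is $f^*F$, and the tangent bundle of $E$ restricts to $f^*(TP\oplus E)$. So the stable normal bundle of $M$ comes with an isomorphism
$$
\nu_M\cong f^*(\nu_P+\alpha).
$$
Stabilisation does not alter these data, and a transverse homotopy produces a bordism. We obtain a map from $\pi^0(P;\alpha)$ to the bordism group of normal maps to $(P,\nu_P+\alpha)$, and this map is natural for isomorphisms of twists.

Over $\mathbb CP^\infty$, define the stable bundle
$$
\xi(\underline d)=\gamma^{d_1}+\dots+\gamma^{d_k}-(5+k)\gamma .
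$$
Since $\nu_P=-5\gamma$ stably, we have $\nu_P+\alpha(\underline d)=\xi(\underline d)|_P$.

**Lemma 2.4** (cf. [C-N, Theorem 5.19]). *The Pontryagin–Thom construction takes $q(\underline d)$ to the class of a normal map $f\colon X_4(\underline d)\to(P,\xi(\underline d)|_P)$ for which $f^*x$ is the hyperplane class.*

*Proof.* Write the points of $\mathbb CP^{4+k}$ as $[y:z]$, with $y\in\mathbb C^5$ and $z\in\mathbb C^k$. The open set $\{y\ne0\}$, with the projection $[y:z]\mapsto[y]$, is the total space of $E=k\gamma$. This projection pulls $\gamma$ back to the hyperplane bundle.

Let $F=\bigoplus_i\gamma^{d_i}$. A tuple $g=(g_1,\dots,g_k)$ of homogeneous polynomials in $y$ of degrees $d_1,\dots,d_k$ defines a proper fibre-preserving map
$$
\Phi_g\colon E\to F,\qquad [y:z]\longmapsto\bigl(z_i^{d_i}-g_i(y)\bigr)_{i=1}^k .
$$
The map $\Phi_0$ represents $q(\underline d)$. So does $\Phi_g$, because the homotopy $\Phi_{sg}$, $0\le s\le1$, is proper.

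For each $y\neq0$, the evaluation $g\mapsto g(y)$ is a linear surjection onto $\mathbb C^k$. By parametric transversality we can therefore choose $g$ so that $\Phi_g$ is transverse to the zero section. The polynomials $z_i^{d_i}-g_i(y)$ have no common zero in $\mathbb CP^{4+k}$ with $y=0$. Hence the zero set of $\Phi_g$ is their entire common zero set, and it is a complete intersection of multidegree $\underline d$. $\square$

In particular, the integers $p_i(4,\underline d)$ are given by the following identity in $H^*(P;\mathbb Z)$:
$$
1+p_1(4,\underline d)x^2+p_2(4,\underline d)x^4=p\bigl(-\xi(\underline d)|_P\bigr)=(1+x^2)^{5+k}\prod_{i=1}^k(1+d_i^2x^2)^{-1}. \tag{1}
$$

**Lemma 2.5.** *If $SD_4(\underline d)=SD_4(\underline d')$, then $\alpha(\underline d)\cong\alpha(\underline d')$.*

*Proof.* By (1), the bundles $\xi(\underline d)|_P$ and $\xi(\underline d')|_P$ have the same Pontryagin classes. Their difference $\alpha(\underline d)-\alpha(\underline d')$ is therefore a torsion element of $\widetilde{KO}(P)$. This group is isomorphic to $\mathbb Z^2$ [Fu, Theorem 2], so the difference vanishes. $\square$

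### 2.3. The input from modified surgery

Let $B\mathrm{String}$ be the 4-connected cover of $BO$. Let $B(\underline d)$ be the space $\mathbb CP^\infty\times B\mathrm{String}$, equipped with the product of $\xi(\underline d)$ and the universal stable bundle. A *normal 3-smoothing* of a closed manifold $M$ in $B(\underline d)$ is a 4-connected map $M\to B(\underline d)$ covered by a stable bundle map from $\nu_M$.

**Theorem 2.6** (Kreck [Kr, Section 8, Proposition 10]). *Let $SD_4(\underline d)=SD_4(\underline d')$ and $d>4$. If $X_4(\underline d)$ and $X_4(\underline d')$ have bordant normal 3-smoothings in $B(\underline d)$, then they are diffeomorphic.*

We impose $d>4$ only to avoid the multidegrees $(1)$, $(2)$ and $(2,2)$, which are exceptional in the surgery argument.

**Proposition 2.7.** *If $SD_4(\underline d)=SD_4(\underline d')$ and $q(\underline d)\sim q(\underline d')$, then there is an orientation preserving diffeomorphism from $X_4(\underline d)$ to $X_4(\underline d')$.*

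*Proof.* Reordering a multidegree or inserting 1s does not change the complete intersection. Up to these operations, the only distinct multidegrees with the same total degree $d\le4$ are $(4)$ and $(2,2)$. By (1), their first Pontryagin classes are $-10x^2$ and $-x^2$. So we may assume that $d>4$.

By Lemma 2.4 and the equivalence $q(\underline d)\sim q(\underline d')$, the two manifolds have bordant normal maps to $(P,\xi(\underline d)|_P)$, each of which pulls $x$ back to the hyperplane class. Compose these maps with the inclusion $P\subset\mathbb CP^\infty\times\{*\}\subset B(\underline d)$. The composites are 4-connected by the Lefschetz Hyperplane Theorem, so Theorem 2.6 provides a diffeomorphism. It takes $x$ to $\pm x$, and $x^4$ evaluates to $d>0$ on both manifolds, so it preserves orientation. $\square$

## 3. Classes of degree zero

Here we prove Proposition 1.4. We use the following facts about the stable stems [T, Chapter XIV], where $\eta\in\pi^s_1$ and $\nu\in\pi_3^s$ are the Hopf classes:
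$$
\pi_1^s=\{0,\eta\},\quad \pi_2^s=\{0,\eta^2\},\quad \eta^3\ne0,\quad \pi_4^s=\pi_5^s=0,\quad \pi_6^s=\{0,\nu^2\},\quad 2\pi_8^s=0 .
$$

Let $\alpha$ be a twist of rank zero over $P$, and write $w_2(\alpha)=\varepsilon x$ with $\varepsilon\in\mathbb Z/2$. The spectrum $P^{-\alpha}$ has one cell in each of the dimensions $0,2,4,6,8$. If $U$ is its mod 2 Thom class, then the Cartan formula gives $Sq^2(x^jU)=(j+\varepsilon)x^{j+1}U$. Since $Sq^2$ detects $\eta$,
$$
\text{the }(2j+2)\text{-cell of }P^{-\alpha}\text{ is attached to the }2j\text{-cell by }(j+\varepsilon)\eta. \tag{2}
$$

**Lemma 3.1.** *The group $T(\alpha)$ is the image of $\pi^0(P,\mathbb CP^2;\alpha)\to\pi^0(P;\alpha)$.*

*Proof.* By the exact sequence of the pair, it suffices to show that the degree is injective on $\pi^0(\mathbb CP^2;\alpha)$. In the Atiyah–Hirzebruch spectral sequence for this group, the 0-cell contributes the degree, the 2-cell contributes $\pi_2^s=\{0,\eta^2\}$, and the 4-cell contributes $\pi_4^s=0$. The differential $d_2$ is multiplication by the attaching maps (2).

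If $\varepsilon=1$, then $\eta^2$ on the 2-cell is hit by $\eta$ on the 0-cell. If $\varepsilon=0$, then it maps to $\eta^3\neq0$ on the 4-cell. In both cases only the degree remains. $\square$

*Proof of Proposition 1.4.* Put $R^i(\alpha)=\pi^i(P,\mathbb CP^2;\alpha)$. By Lemma 3.1 and the naturality of products, it is enough to prove both statements with $R^0$ in place of $T$. The groups $R^i(\alpha)$ are the cohomotopy groups of a spectrum $S^6\cup e^8$, and the triple $(P,\mathbb CP^3,\mathbb CP^2)$ gives exact sequences
$$
\pi^s_{8-i}\xrightarrow{\ \iota_\alpha\ }R^i(\alpha)\longrightarrow\pi^s_{6-i}\longrightarrow\pi^s_{7-i}. \tag{3}
$$

(a) Both $\pi_6^s$ and $\pi_8^s$ are annihilated by 2, so $4R^0(\alpha)=0$. If $\varepsilon=1$, then by (2) the spectrum is $S^6\vee S^8$. In that case $R^0(\alpha)\cong\pi_6^s\oplus\pi_8^s$ is annihilated by 2.

(b) Since $\pi_5^s=\pi_4^s=0$, the map $R^3(\alpha)\to\pi_3^s$ in (3) is an isomorphism. Let $c_\alpha\in R^3(\alpha)$ be the unique class which maps to $\nu$. Then $\nu c_\alpha\in R^0(\alpha)$ maps to the generator $\nu^2$ of $\pi_6^s$. Hence $R^0(\alpha)$ is generated by $\nu c_\alpha$ and $\iota_\alpha(\pi_8^s)$. The same holds for the twists $\beta$ and $\alpha+\beta$.

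On the group of a single cell, $\pi^i(\mathbb CP^j,\mathbb CP^{j-1};\beta)\cong\pi^s_{2j-i}$, multiplication by $u$ is multiplication by $r$. Indeed, after pulling back along the characteristic map of the cell, the twists become trivial and $u$ becomes $r\in\pi^0(D^{2j})=\mathbb Z$.

Applied to the 8-cell, this gives
$$
u\cdot\iota_\beta(z)=r\,\iota_{\alpha+\beta}(z)\qquad\text{for all } z\in\pi_8^s .
$$
Applied to the 6-cell, it shows that $u\cdot c_\beta$ and $r\,c_{\alpha+\beta}$ have the same image in $\pi_3^s$. They are therefore equal, and so
$$
u\cdot(\nu c_\beta)=r\,\nu c_{\alpha+\beta}.
$$
Thus $u$ carries a set of generators of $R^0(\beta)$ into $rR^0(\alpha+\beta)$. $\square$

## 4. The case of even total degree

When the total degree is even, Proposition 1.4 applies directly.

**Theorem 4.1.** *Theorem 1.3 holds when $d$ is even.*

*Proof.* Let $\alpha=\alpha(\underline d)$. Put $j=1$ if $w_2(\alpha)\ne0$ and $j=2$ if $w_2(\alpha)=0$. By Proposition 1.4(a) we have $2^jT(\alpha)=0$.

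Both multidegrees have an even entry. Since $w_2(\alpha)=\sum_i(d_i-1)x$ and $\alpha\cong\alpha(\underline d')$, both have an even number of even entries if $w_2(\alpha)=0$. So each of them has at least $j$ even entries.

By Lemma 2.3(a) we have $q_{2b}\sim q_2\cdot q_b(\gamma^2)$. Hence
$$
q(\underline d)\sim q_2^{\,j}\,u\qquad\text{and}\qquad q(\underline d')\sim q_2^{\,j}\,u'
$$
for some classes $u$ and $u'$ of degree $d/2^j$. The twists of $u$ and $u'$ both agree in $KO(P)$ with $\beta=\alpha-j(\gamma^2-\gamma)$. After replacing $u$ and $u'$ by equivalent classes, we may assume that both lie in $\pi^0(P;\beta)$. Then $u-u'\in T(\beta)$, and Proposition 1.4(b) gives
$$
q_2^{\,j}(u-u')\in 2^jT(\alpha)=0 .
$$
Therefore $q(\underline d)\sim q_2^{\,j}u=q_2^{\,j}u'\sim q(\underline d')$. $\square$

## 5. The case of odd total degree

Let $\rho\colon L\to P$ be the circle bundle of $\gamma^4$, so that $L$ is the lens space $S^9/(\mathbb Z/4)$. Let $C\subset L$ be a fibre. It generates $\pi_1(L)$, because $P$ is simply connected. We first show that classes of odd degree can be compared over $L$, and then we compare the classes $q(\underline d)$ there.

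### 5.1. Pulling back to the lens space

**Lemma 5.1.** *For every twist $\alpha$ of rank zero over $P$, the homomorphism $\rho^*\colon\pi^0(P;\alpha)\to\pi^0(L;\rho^*\alpha)$ is injective.*

*Proof.* The fibrewise cofibre sequence $S(\gamma^4)_+\to S^0\to S^{\gamma^4}$ over $P$ gives the exact Gysin sequence
$$
\pi^0(P;\alpha-\gamma^4)\xrightarrow{\ e(\gamma^4)\,\cdot\ }\pi^0(P;\alpha)\xrightarrow{\ \rho^*\ }\pi^0(L;\rho^*\alpha).
$$
Let $v$ be an element of the left-hand group. The class $e(\gamma)v$ has a twist of rank zero. Its degree is zero, because over a point $e(\gamma)$ is the null-homotopic map $S^0\to S^2$. By Lemma 2.3(b) and Proposition 1.4,
$$
e(\gamma^4)\,v\sim q_4\cdot\bigl(e(\gamma)v\bigr)\in4T(\alpha)=0 .
$$
So the first map in the Gysin sequence vanishes. $\square$

An equivalence over $L$ involves an isomorphism of twists, which need not be pulled back from $P$. The next lemma controls this ambiguity.

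**Lemma 5.2.** *A map $\theta\colon L\to SO$ is null-homotopic if its restriction to $C$ is null-homotopic.*

*Proof.* We regard $\theta$ as an element of $[L,O]=KO^{-1}(L)$. The Atiyah–Hirzebruch spectral sequence for this group has terms $H^s(L;\pi_s(O))$ with $0\le s\le9$. By hypothesis $\theta$ is trivial on the 1-skeleton, so it suffices to show that no term with $s\geq2$ survives.

We have $\pi_s(O)=0$ for $s=2,4,5,6$. For $s=3,7$ the term is $H^s(L;\mathbb Z)=0$. The terms with $s=8,9$ are the targets of the $d_2$-differentials
$$
Sq^2\circ(\text{reduction mod }2)\colon H^6(L;\mathbb Z)\to H^8(L;\mathbb Z/2),\qquad Sq^2\colon H^7(L;\mathbb Z/2)\to H^9(L;\mathbb Z/2);
$$
see [Fu, §1]. The mod 2 cohomology of $L$ has the basis $x^j,\ tx^j$ for $0\le j\le4$, where $t$ has degree 1 and $x$ is the reduction of an integral class. By the Cartan formula, $Sq^2(x^3)=x^4$ and $Sq^2(tx^3)=tx^4$. So both differentials are onto. $\square$

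**Proposition 5.3.** *Let $\alpha$ be a twist of rank zero over $P$, and let $u,u'\in\pi^0(P;\alpha)$ have the same odd degree $d$. If $\rho^*u\sim\rho^*u'$, then $u=u'$.*

*Proof.* We have $\rho^*u=\theta_*\rho^*u'$ for some automorphism $\theta$ of $\rho^*\alpha$, which we view as an element of $[L,SO]$.

A trivialisation of $\alpha$ at the point $\rho(C)$ trivialises $\rho^*\alpha$ over $C$. Both $\rho^*u$ and $\rho^*u'$ then restrict to the constant class
$$
(d,0)\in\pi^0(C)=\mathbb Z\oplus\pi_1^s .
$$
On this group $\theta$ acts as multiplication by $(1,J(\theta|_C))$, where $J\colon\pi_1(SO)\to\pi_1^s\cong\mathbb Z/2$ is the $J$-homomorphism. Hence $d\cdot J(\theta|_C)=0$. Since $d$ is odd and $J$ is an isomorphism in this degree, $\theta|_C$ is null-homotopic.

By Lemma 5.2, the automorphism $\theta$ is homotopic to the identity. So $\rho^*u=\rho^*u'$, and Lemma 5.1 gives $u=u'$. $\square$

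### 5.2. The comparison of power classes

**Theorem 5.4.** *Theorem 1.3 holds when $d$ is odd.*

*Proof.* Let $\lambda=\rho^*\gamma$. The bundle $\lambda^4$ is trivial, because it has a tautological nowhere zero section. So for odd $a$, the bundle $\lambda^a$ is isomorphic to $\lambda$ or to $\bar\lambda$. By Lemma 2.3(a) and (c),
$$
q_{ab}(\lambda)\sim q_a(\lambda)\,q_b(\lambda^a)\sim q_a(\lambda)\,q_b(\lambda)\qquad\text{for odd }a .
$$
All entries of $\underline d$ and $\underline d'$ are odd, so induction on the number of entries gives
$$
\rho^*q(\underline d)\sim q_d(\lambda)\sim\rho^*q(\underline d').
$$
Choose an isomorphism $\phi\colon\alpha(\underline d')\to\alpha(\underline d)$. Proposition 5.3 applies to $u=q(\underline d)$ and $u'=\phi_*q(\underline d')$, and shows that $q(\underline d)=\phi_*q(\underline d')$. $\square$

*Proof of Theorem 1.2.* By Lemma 2.5 we have $\alpha(\underline d)\cong\alpha(\underline d')$. According to the parity of $d$, Theorem 4.1 or Theorem 5.4 gives $q(\underline d)\sim q(\underline d')$. Proposition 2.7 now provides the diffeomorphism. $\square$
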